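# A short proof of the functional limit theorem for distance covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Kroll proved an invariance principle for the sequential distance covariance of an absolutely regular sequence. We give a short proof that uses no theory of U- or V-statistics, no chaining, no strong approximation and no infinite-dimensional limit theorem. We write the statistic as a squared norm and expand the square. The linear term is a sum of bounded real variables, and Doob's inequality controls the rest. The proof needs only second moments and $\sum_n\beta(n)<\infty$, in place of moments of order $4+\varepsilon$ and $\beta(n)=O(n^{-r})$ with $r>6+24/\varepsilon$.

## 1. The theorem and previous work

Let $\mathcal X$ and $\mathcal Y$ be separable metric spaces, with both metrics denoted by $d$. We assume that both have *negative type*: $\sum_{i,j}c_ic_j\,d(x_i,x_j)\le0$ whenever $\sum_i c_i=0$. Put
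$$f(x_1,x_2,x_3,x_4)=d(x_1,x_2)-d(x_1,x_3)-d(x_2,x_4)+d(x_3,x_4).$$
The distance covariance of a law $\nu$ on $\mathcal X\times\mathcal Y$ is
$$\operatorname{dcov}(\nu)=\int f(x_1,x_2,x_3,x_4)\,f(y_1,y_2,y_5,y_6)\,d\nu^{\otimes6}(z_1,\dots,z_6),\qquad z_j=(x_j,y_j).$$

Let $Z_i=(X_i,Y_i)$, $i\ge1$, be strictly stationary, and write $(X,Y)=Z_1$. The absolute regularity coefficient $\beta(q)$ is the supremum over $j$ of the total variation distance between the joint law of $(Z_i)_{i\le j}$ and $(Z_i)_{i\ge j+q}$ and the product of their laws. Set
$$\theta=\big(\operatorname{dcov}(X,Y),\ \operatorname{dcov}(X,X),\ \operatorname{dcov}(Y,Y)\big)^\top .$$
A subscript $k$, as in $\theta_k$ or $\operatorname{dcov}_k$, denotes the same quantity for the empirical law of $Z_1,\dots,Z_k$. It is taken to be $0$ for $k=0$.

**Theorem 1.** *Suppose that $E\,d(X,x_0)^2+E\,d(Y,y_0)^2<\infty$ for some $x_0,y_0$, and that $\sum_q\beta(q)<\infty$. Then there is a covariance matrix $\Gamma$ such that*
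$$\sqrt n\Big(\frac{\lfloor n\lambda\rfloor}{n}\,\theta_{\lfloor n\lambda\rfloor}-\lambda\theta\Big)_{0\le\lambda\le1}\ \rightsquigarrow\ \Gamma^{1/2}W\qquad\text{in }(\ell^\infty[0,1])^3,$$
*where $W$ is a standard three-dimensional Brownian motion. If $\operatorname{dcov}(X,Y)=0$, the first row and the first column of $\Gamma^{1/2}$ vanish.*

The main theorem of Dette and Kroll [5, Theorem 1] has the same conclusion. It assumes that the spaces have strong negative type (the standing hypothesis of their Section 3), that $X$ and $Y$ are nonconstant with moments of order $4+\varepsilon$, and that $\beta(n)=O(n^{-r})$ for some $r>6+24/\varepsilon$. Theorem 1 therefore contains it.

### Known methods

The proof in [5] is the only proof of this theorem that I know of. It applies the Hoeffding decomposition to a V-statistic of order six. The five degenerate terms are controlled by Arcones' combinatorial moment bound [1], a further bound of that type for increments, and an interpolation and chaining argument. The linear term is treated by the strong approximation of Kuelbs and Philipp [11].

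Giraudo [9] recently proved an invariance principle for general U-statistics under $\sum_q q\beta(q)<\infty$, slightly more than two moments of the kernel, and a condition on the linear term. His proof also uses the Hoeffding decomposition and Arcones' counting argument, together with truncation and Serfling's maximal inequality. These methods apply to general kernels and do not exploit negative type.

Lyons [13] showed that, in spaces of negative type, distance covariance is a squared Hilbert norm. Diz-Castro, Febrero-Bande and González-Manteiga [6] combine this kind of representation with a central limit theorem in Hilbert space to get the non-sequential limit. They allow near epoch dependence, and require $2+\delta$ moments and $\sum_q\beta(q)^{\delta/(2+\delta)}<\infty$. Sequential results for related statistics in [4] and [8] rest on invariance principles in Hilbert space. One could prove the theorem of [5] along those lines, but the work would then lie in the infinite-dimensional invariance principle.

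### What is new

The proof below avoids both bodies of theory by combining two observations.

1. The remainder is at least quadratic in a Hilbert-valued sample mean. It is therefore enough to bound the partial sums by $o(n^{3/4})$, far above the central limit scale $n^{1/2}$. Such a crude bound has a direct proof (Lemma 2).
2. By the triangle inequality, the summands of the linear term are bounded. The only limit theorem needed is therefore the one for bounded real sequences.

The weaker hypotheses come at no extra cost and, to my knowledge, are also new.

The individual devices have precedents. Identity (4) and the bound on $f$ in Step 3 are from [13]. Leyder, Raymaekers and Rousseeuw [12] observed, for Euclidean data, that distance covariance has a bounded influence function. Lemma 2 uses a standard martingale splitting and a total variation estimate in the style of Yoshihara [16]; see Dedecker and Merlevède [3] for finer laws of large numbers of this kind. All these steps are proved below.

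## 2. Proof of Theorem 1

Besides Doob's $L^2$ inequality, we use two classical facts.

**(S)** (Schoenberg [15].) If $\mathcal X$ has negative type, there is a map $\varphi$ from $\mathcal X$ to a real Hilbert space with $\|\varphi(x)-\varphi(x')\|^2=2d(x,x')$. Since $\varphi$ is continuous and $\mathcal X$ is separable, the Hilbert space may be taken separable.

**(D)** (Donsker's theorem under mixing; the bounded case of [7, Theorem 1].) Let $(\xi_i)$ be a bounded, centred, strictly stationary real sequence with summable strong mixing coefficients $\alpha(q)$. Then the series $\sigma^2=E\xi_1^2+2\sum_{i\ge2}E\xi_1\xi_i$ converges to a nonnegative number, and $n^{-1/2}\sum_{i\le n\lambda}\xi_i\rightsquigarrow\sigma B(\lambda)$, where $B$ is a standard Brownian motion.

Recall that $\alpha(q)\le\beta(q)$. As the limit in (D) is continuous, the convergence holds in $\ell^\infty[0,1]$ as well as in the Skorokhod space.

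Fact (D) extends in the usual way to $\mathbb R^3$-valued $\xi_i$, with limit $\Gamma^{1/2}W$ and
$$\Gamma=E\xi_1\xi_1^\top+\sum_{i\ge2}E\big(\xi_1\xi_i^\top+\xi_i\xi_1^\top\big).\tag{1}$$
Indeed, tightness and continuity of limit points hold coordinatewise. By (D) for linear combinations of the coordinates, an increment of a limit point over an interval of length $h$ has law $N(0,h\Gamma)$. Increments over separated intervals are independent by mixing, and then so are those over adjacent intervals, by continuity.

### A crude maximal bound

**Lemma 2.** *Let $u_i=F(Z_i)$, where $F$ is a measurable map into a separable Hilbert space, with $Eu_1=0$ and $s^2=E\|u_1\|^2<\infty$. Put $S_k=u_1+\dots+u_k$. If $\sum_q\beta(q)<\infty$, then for $0\le\kappa<3/4$,*
$$E\max_{1\le k\le n}\frac{\|S_k\|}{k^\kappa}=o\big(n^{3/4-\kappa}\big).$$

*Proof.* Let $\mathcal F_j=\sigma(Z_1,\dots,Z_j)$, trivial for $j\le0$. Fix $q\ge1$ and put $e_i=E(u_i\mid\mathcal F_{i-q})$, so that $e_i=0$ for $i\le q$.

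For $i>q$, let $w=e_i/\|e_i\|$, with $w=0$ where $e_i=0$. Let $\mu$ be the law of $(w,u_i)$, and $\mu'$ the product of its marginals. The measure $|\mu-\mu'|$ has mass at most $2\beta(q)$ and is bounded by $\mu+\mu'$. Since $Eu_i=0$, the Cauchy–Schwarz inequality gives
$$E\|e_i\|=E\langle w,u_i\rangle=\int\langle w,u\rangle\,d(\mu-\mu')\le\int\|u\|\,d|\mu-\mu'|\le2s\sqrt{\beta(q)}.\tag{2}$$

Along each residue class modulo $q$, the variables $u_i-e_i$ are martingale differences with second moments at most $s^2$. If a class has $m$ members in $\{1,\dots,n\}$, Doob's inequality bounds the expected maximal norm of its partial sums by $2s\sqrt m$. Summing over the $q$ classes and using (2), we get
$$M(n):=E\max_{k\le n}\|S_k\|\le2s\sqrt{nq}+2sn\sqrt{\beta(q)}.$$

Since $\beta$ is nonincreasing and summable, $q\beta(q)\to0$. Take $q=\lceil\eta\sqrt n\rceil$ with $\eta>0$ fixed. The second term is then $o(n^{3/4})$, so $\limsup_n n^{-3/4}M(n)\le2s\sqrt\eta$. Hence $M(n)=o(n^{3/4})$. Splitting the range of $k$ at the powers of $2$ gives
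$$E\max_{k\le n}\frac{\|S_k\|}{k^\kappa}\le\sum_{1\le 2^j\le n}2^{-j\kappa}M(2^{j+1})=o\big(n^{3/4-\kappa}\big).\qquad\square$$

### Step 1: distance covariance is a squared norm

Take $\varphi$ from (S) and put $a(x)=\varphi(x)-E\varphi(X)$. Define $b(y)$ in the same way on $\mathcal Y$. Then $a(X)$ and $b(Y)$ are centred. They have finite fourth moments, because $\|\varphi(X)-\varphi(x_0)\|^4=4d(X,x_0)^2$. By polarization,
$$f(x_1,x_2,x_3,x_4)=-\big\langle a(x_1)-a(x_4),\ a(x_2)-a(x_3)\big\rangle,\tag{3}$$
and likewise on $\mathcal Y$.

Let $\nu$ be the law of $(X,Y)$ or an empirical law, and let $a_\nu,b_\nu$ be the $\nu$-means of $a,b$. Insert (3) in the definition of $\operatorname{dcov}(\nu)$. Integrating out $z_3,\dots,z_6$ leaves
$$\langle a(x_1)-a_\nu,\ a(x_2)-a_\nu\rangle\,\langle b(y_1)-b_\nu,\ b(y_2)-b_\nu\rangle .$$
In the Hilbert tensor product, $\langle a\otimes b,a'\otimes b'\rangle=\langle a,a'\rangle\langle b,b'\rangle$. So integrating out $z_1,z_2$ gives
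$$\operatorname{dcov}(\nu)=\Big\|\int a(x)\otimes b(y)\,d\nu-a_\nu\otimes b_\nu\Big\|^2.\tag{4}$$
In particular, $\operatorname{dcov}(X,Y)=\|C\|^2$, where $C=E[a(X)\otimes b(Y)]$.

### Step 2: expand the square

The vectors
$$u_i=\big(a(X_i),\ b(Y_i),\ a(X_i)\otimes b(Y_i)-C\big)$$
are centred and square integrable in the direct sum of the three Hilbert spaces. Write their sample mean as $S_k/k=(\bar a,\bar b,\bar c)$, and put $t_k=\|S_k\|/k$. By (4),
$$\operatorname{dcov}_k(X,Y)=\|C+\bar c-\bar a\otimes\bar b\|^2=\operatorname{dcov}(X,Y)+2\langle C,\bar c\rangle+r_k,\tag{5}$$
where $r_k=\|\bar c-\bar a\otimes\bar b\|^2-2\langle C,\bar a\otimes\bar b\rangle$. Since $\|\bar c\|\le t_k$ and $\|\bar a\otimes\bar b\|\le t_k^2/2$,
$$|r_k|\le(2+\|C\|)\,t_k^2+t_k^4.\tag{6}$$
Lemma 2, with $\kappa=1/2$ and $\kappa=5/8$, now gives
$$\max_{k\le n}k|r_k|\le(2+\|C\|)\Big(\max_{k\le n}\frac{\|S_k\|}{k^{1/2}}\Big)^2+\Big(\max_{k\le n}\frac{\|S_k\|}{k^{5/8}}\Big)^4=o_P(\sqrt n).\tag{7}$$

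### Step 3: the linear term has bounded summands

The term $2\langle C,\bar c\rangle$ in (5) is the average over $i\le k$ of the centred real variables
$$\xi_i^{XY}=2\big\langle C,\ a(X_i)\otimes b(Y_i)-C\big\rangle .$$
The triangle inequality gives $|f(x_1,x_2,x_3,x_4)|\le2d(x_2,x_3)$. Average (3) over independent $x_3,x_4$ with the law of $X$. This yields
$$|\langle a(x_1),a(x_2)\rangle|\le2m_X(x_2),\qquad\text{where } m_X(x)=E\,d(x,X).$$
The same holds for $b$, with $m_Y(y)=E\,d(y,Y)$. Hence, for all $x,y$,
$$|\langle C,a(x)\otimes b(y)\rangle|=\big|E[\langle a(x),a(X)\rangle\langle b(y),b(Y)\rangle]\big|\le4E[m_X(X)\,m_Y(Y)].$$
The right side is finite, because $m_X(X)\le d(X,x_0)+m_X(x_0)$ is square integrable, as is $m_Y(Y)$. So $\xi_i^{XY}$ is bounded.

### Step 4: conclusion

Steps 1–3 apply equally to the pairs $(X,X)$ and $(Y,Y)$. Put $\xi_i=(\xi_i^{XY},\xi_i^{XX},\xi_i^{YY})^\top$ and $T_k=\xi_1+\dots+\xi_k$. By (5) and (7), uniformly in $\lambda\in[0,1]$ and with $k=\lfloor n\lambda\rfloor$,
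$$\sqrt n\Big(\frac kn\theta_k-\lambda\theta\Big)=\frac{k(\theta_k-\theta)}{\sqrt n}+O(n^{-1/2})=\frac{T_k}{\sqrt n}+o_P(1).\tag{8}$$
By (D), this converges weakly to $\Gamma^{1/2}W$, with $\Gamma$ given by (1).

If $\operatorname{dcov}(X,Y)=0$, then $C=0$, so $\xi_i^{XY}=0$ and $\Gamma_{11}=0$. But $\Gamma_{11}$ is the squared length of the first row, and of the first column, of the symmetric matrix $\Gamma^{1/2}$. This completes the proof of Theorem 1. $\blacksquare$

## 3. Consequences

Nothing below is needed for Theorem 1. We derive the limit theorems on which the tests in [5] rest (their Corollary 1 and Theorems 2 and 3) under our weaker hypotheses. Their Theorem 4, on the degenerate limit under independence, is a separate result and is not treated here.

Assume the hypotheses of Theorem 1, and that neither $X$ nor $Y$ is almost surely constant. The operator $E[a(X)\otimes a(X)]$ has trace $E\|a(X)\|^2>0$, so $\operatorname{dcov}(X,X)>0$ by (4). The same holds for $Y$.

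Let $g(p)=p_1/\sqrt{p_2p_3}$, with $g(p)=0$ if $p_2p_3=0$. The distance correlations are $\operatorname{dcor}=g(\theta)$ and $\operatorname{dcor}_k=g(\theta_k)$. They lie in $[0,1]$, by Step 1 and the Cauchy–Schwarz inequality. Put $v=\nabla g(\theta)$.

**Corollary 3.** *For every $\rho>1/2$,*
$$\sqrt n\,\lambda^\rho\big(\operatorname{dcor}_{\lfloor n\lambda\rfloor}-\operatorname{dcor}\big)\rightsquigarrow\lambda^{\rho-1}\langle v,\Gamma^{1/2}W(\lambda)\rangle\qquad\text{in }\ell^\infty[0,1],$$
*where the limit is defined to be $0$ at $\lambda=0$.*

*Proof.* We may assume $\rho\le1$, since the other cases follow from $\rho=1$ on multiplying by $\lambda^{\rho-1}$. The letter $c$ denotes constants independent of $k$, $n$ and $\delta$.

Let $u_i$ now be the direct sum of the vectors of Step 2 for the three pairs, and define $S_k$ and $t_k$ accordingly. By (5) and (6), $|T_k|/k\le ct_k$ and $|\theta_k-\theta-T_k/k|\le c(t_k^2+t_k^4)$. It follows that
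$$\big|\operatorname{dcor}_k-\operatorname{dcor}-\langle v,T_k\rangle/k\big|\le ct_k^2 .$$
For $t_k$ below a small fixed threshold, this is Taylor's formula. Above the threshold, it holds because the left side is at most $1+ct_k$.

If $k=\lfloor n\lambda\rfloor\ge1$, then $\lambda\le2k/n$. Lemma 2 with $\kappa=1-\rho/2$ gives
$$\sqrt n\,\lambda^\rho t_k^2\le2n^{1/2-\rho}\Big(\max_{j\le n}\frac{\|S_j\|}{j^{1-\rho/2}}\Big)^2=o_P(1).$$
For $\lambda<1/n$, the process in the statement is bounded by $n^{1/2-\rho}$. It therefore suffices to treat $L_n(\lambda)=\sqrt n\,\lambda^\rho\langle v,T_k\rangle/k$, with $L_n(\lambda)=0$ for $\lambda<1/n$.

On each interval $[\delta,1]$, $L_n$ has the stated limit by (D), because $n\lambda/k\to1$ uniformly there. Near $0$ we use Rio's maximal inequality [14, Theorem 3.1]. For a bounded, centred, stationary real sequence with summable strong mixing coefficients, it bounds the expected square of the largest of the first $n$ absolute partial sums by $cn$. Applying it to $\langle v,\xi_i\rangle$ and splitting at the powers of $2$, we get
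$$E\sup_{\lambda\le\delta}|L_n(\lambda)|\le c\,n^{1/2-\rho}\sum_{1\le2^j\le\delta n}2^{j(\rho-1)}2^{j/2}\le c\,\delta^{\rho-1/2}.$$
Also $\lambda^{\rho-1}W(\lambda)\to0$ almost surely as $\lambda\downarrow0$. Letting $\delta\downarrow0$ finishes the proof, by the usual approximation argument [2, Theorem 3.2]. $\square$

**Corollary 4.** *Let $D$ stand for $\operatorname{dcov}(X,Y)$ or $\operatorname{dcor}$, and let $\sigma=\Gamma_{11}^{1/2}$ or $\sigma=(v^\top\Gamma v)^{1/2}$ respectively. For a finite measure $\gamma$ on $[0,1]$, put $V_n=\|\lambda^2(D_{\lfloor n\lambda\rfloor}-D_n)\|_{L^2(\gamma)}$. Then*
$$\sqrt n\,(D_n-D,\ V_n)\ \rightsquigarrow\ \sigma\Big(B(1),\ \big\|\lambda\big(B(\lambda)-\lambda B(1)\big)\big\|_{L^2(\gamma)}\Big).$$

*Proof.* We have $\sqrt n\,\lambda^2(D_{\lfloor n\lambda\rfloor}-D)\rightsquigarrow\sigma\lambda B(\lambda)$. For $\operatorname{dcor}$, this is Corollary 3 with $\rho=2$. For $\operatorname{dcov}$, it follows from (8), since $|n\lambda^2/k-\lambda|\le2/n$ when $k=\lfloor n\lambda\rfloor\ge1$, and the process is $O(n^{-3/2})$ when $k=0$. Now apply the map
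$$G\mapsto\big(G(1),\ \|G(\lambda)-\lambda^2G(1)\|_{L^2(\gamma)}\big),$$
which is continuous for the supremum norm on bounded Borel functions. $\square$

Suppose that $\sigma>0$ and $\gamma((0,1))>0$. Then $(D_n-\Delta)/V_n$ has a pivotal limit when $D=\Delta$. It tends in probability to $+\infty$ when $D>\Delta$, and to $-\infty$ when $D<\Delta$. This gives the level and the consistency of the test in [5].

**Remark.** Theorem 2 of [5] also asserts that $\sigma>0$ in the case of $\operatorname{dcov}$. This must be assumed, even when $\operatorname{dcov}(X,Y)>0$. Let $X_i=Y_i$ be independent fair coin tosses in $\{0,1\}\subset\mathbb R$, with sample mean $p_n$. Formula (4), with $\varphi(x)=\sqrt2\,x$, gives $\operatorname{dcov}(X,Y)=1/4$ and
$$\operatorname{dcov}_n(X,Y)=4\big(\tfrac14-(p_n-\tfrac12)^2\big)^2=\tfrac14+O_P(1/n).$$
Hence $\sigma=0$. Theorem 1 of [5] is not affected.

## 4. Strong mixing is enough

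**Proposition 5.** *All the results above hold with $\sum_q\alpha(q)<\infty$ in place of $\sum_q\beta(q)<\infty$, where $\alpha(q)$ are the strong mixing coefficients of $(Z_i)$.*

*Proof.* Absolute regularity, as opposed to strong mixing, was used only in (2). It suffices to show that $E\|e_i\|\le4s\sqrt{\alpha(q)}$. Write $\alpha=\alpha(q)$ and $\mathcal F=\mathcal F_{i-q}$.

Let $\zeta$ be a centred, square integrable, real function of $Z_i$, and let $w=\operatorname{sign}E(\zeta\mid\mathcal F)$. Clipping $\zeta$ at $\pm K$ changes it by at most $\zeta^2/(4K)$. Ibragimov's inequality [10] states that $|\operatorname{Cov}(U,V)|\le4\alpha\|U\|_\infty\|V\|_\infty$ when $U$ is $\mathcal F$-measurable and $V$ is a function of $Z_i$. Thus
$$E|E(\zeta\mid\mathcal F)|=\operatorname{Cov}(w,\zeta)\le\inf_{K>0}\Big(4\alpha K+\frac{E\zeta^2}{2K}\Big)=\sqrt{8\alpha\,E\zeta^2}.$$
In finite dimension, apply this to $\zeta=\langle h,u_i\rangle$ and average over a standard Gaussian vector $h$. Since $E_h|\langle h,e\rangle|=\sqrt{2/\pi}\,\|e\|$, Jensen's inequality gives $E\|e_i\|\le s\sqrt{4\pi\alpha}\le4s\sqrt\alpha$. The general case follows by finite-dimensional projection and monotone convergence. $\square$

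## References

1. M. A. Arcones, The law of large numbers for U-statistics under absolute regularity, *Electron. Commun. Probab.* 3 (1998), 13–19.
2. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
3. J. Dedecker and F. Merlevède, Vitesses de convergence dans la loi forte des grands nombres pour des variables dépendantes, *C. R. Acad. Sci. Paris, Ser. I* 339 (2004), 883–886.
4. H. Dette, K. Kokot and S. Volgushev, Testing relevant hypotheses in functional time series via self-normalization, *J. R. Stat. Soc. B* 82 (2020), 629–660.
5. H. Dette and M. Kroll, Detecting practically significant dependencies in metric spaces via distance correlations, arXiv:2411.16177.
6. D. Diz-Castro, M. Febrero-Bande and W. González-Manteiga, Kernel-based independence and mean independence tests for weakly dependent data, arXiv:2604.28104.
7. P. Doukhan, P. Massart and E. Rio, The functional central limit theorem for strongly mixing processes, *Ann. Inst. H. Poincaré Probab. Statist.* 30 (1994), 63–82.
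8. D. Ghoshal and X. Shao, Resampling-free inference for time series via RKHS embedding, arXiv:2601.13468.
9. D. Giraudo, Functional central limit theorems for U-statistics of β-mixing data, arXiv:2605.30999.
10. I. A. Ibragimov, Some limit theorems for stationary processes, *Theory Probab. Appl.* 7 (1962), 349–382.
11. J. Kuelbs and W. Philipp, Almost sure invariance principles for partial sums of mixing B-valued random variables, *Ann. Probab.* 8 (1980), 1003–1036.
12. S. Leyder, J. Raymaekers and P. J. Rousseeuw, Robust distance covariance, arXiv:2403.03722.
13. R. Lyons, Distance covariance in metric spaces, *Ann. Probab.* 41 (2013), 3284–3305.
14. E. Rio, *Asymptotic Theory of Weakly Dependent Random Processes*, Springer, 2017.
15. I. J. Schoenberg, Metric spaces and positive definite functions, *Trans. Amer. Math. Soc.* 44 (1938), 522–536.
16. K. Yoshihara, Limiting behavior of U-statistics for stationary, absolutely regular processes, *Z. Wahrsch. Verw. Gebiete* 35 (1976), 237–252.
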